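# The Wells–Hay multiplier theorem: Banach algebras and an exact distance formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hay characterized the open projections of an operator algebra by a strict density property of multipliers. We extend his theorem to arbitrary Banach algebras. In his own setting we strengthen it to an exact formula for the distance to the multiplier algebra. The formula holds whenever the hereditary C\*-subalgebra has a partition of unity, and in particular in all separable cases. We prove a converse showing that this hypothesis is the right one. One application of the method is a Tietze extension theorem for quotients of σ-unital nonselfadjoint operator algebras by arbitrary closed ideals.

## 1. Introduction

For a closed subspace $E$ of a Banach space, write $\widetilde E=E^{\perp\perp}$ for its weak\* closure in the bidual. In an algebra put $a\circ x=(ax+xa)/2$. A *Jordan subalgebra* is a subspace closed under $\circ$. It contains the powers of its elements, and with $a$ and $x$ it contains
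$$axa=2a\circ(a\circ x)-a^2\circ x. \tag{1.1}$$

### 1.1. Known results

Let $A$ be a closed unital subalgebra of a C\*-algebra $B$. Let $C$ be a hereditary C\*-subalgebra of $B$ with open projection $p\in B^{**}$, and put
$$D=A\cap C,\qquad M(C:D)=\{\eta\in M(C):\eta D+D\eta\subset D\}.$$
Generalizing a theorem of Wells [We] on uniform algebras, Hay [H2] proved that the following are equivalent:

- $p$ is open in $A^{**}$, that is, $p\in\widetilde D$;
- $M(C:D)$ is the strict closure of $D$ in $M(C)$;
- $p$ is in the strict closure of $D$.

In that case $M(C:D)=M(D)$.

By [H1] and Blecher–Hay–Neal [BHN, §2], the condition $p\in\widetilde D$ already follows from $p\in\widetilde A$. Blecher and Neal [BN] extended this implication to Jordan subalgebras of C\*-algebras. These proofs use C\*-algebraic tools, such as noncommutative Urysohn lemmas and variants of results of L. G. Brown.

Blecher and Ozawa [BO] carried parts of the theory of hereditary subalgebras over to Banach algebras, using real positivity. Blecher and Phillips [BP, §1] remark that little of the relative noncommutative topology will extend to general Banach algebras. They announce a sequel on $L^p$-operator algebras, which I have not seen.

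### 1.2. New results

Let $B$ be any Banach algebra. Call a closed subalgebra $C$ *hereditary* if $CBC\subset C$ and $C$ has a bounded two-sided approximate identity (bai). A *support* of $C$ is an element $p\in\widetilde C$ with $pc=cp=c$ for all $c\in C$. Every weak\* cluster point of a bai is a support.

Let $M(C)$ be the algebra of double centralizers $(L,R)$ of $C$, with norm $\max(\|L\|,\|R\|)$. Its strict topology is given by the seminorms $\|\eta c\|+\|c\eta\|$, $c\in C$. When $A$ is only a Jordan subalgebra, we define $M(C:D)$ by the condition $\eta\circ D\subset D$.

**Theorem A.** *Let $C$ be a hereditary subalgebra of a Banach algebra $B$. Let $A$ be a closed subalgebra or closed Jordan subalgebra of $B$, and put $D=A\cap C$. The following are equivalent.*

1. *$\widetilde A$ contains a support of $C$.*
2. *$\widetilde D$ contains a support of $C$.*
3. *$D$ contains a bai for $C$.*
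4. *$M(C:D)$ is the set of strict limits of bounded nets in $D$.*

*They imply the following two conditions, which are equivalent to each other.*

5. *$M(C:D)$ is the strict closure of $D$.*
6. *The identity of $M(C)$ is in the strict closure of $D$.*

*If $C$ has only one support, in particular if $C$ is Arens regular, all six conditions are equivalent. In general (6) does not imply (1).*

*If $p\in\widetilde A$ is a support, then $\widetilde D=\widetilde A\cap\widetilde C$, the bai in (3) can be bounded by $\|p\|$, and*
$$\operatorname{dist}(c,D)\le\|p\|^2\operatorname{dist}(c,A)\qquad(c\in C).$$
*If moreover $A$ is a subalgebra, then $D$ is hereditary in $A$ and restriction is an isomorphism $M(C:D)\to M(D)$.*

This contains the theorems of Wells, Hay, Blecher–Hay–Neal and Blecher–Neal stated above. Closed algebras of operators on super-reflexive spaces are Arens regular [Da]. So all six conditions are equivalent in $L^p$-operator algebras, $1<p<\infty$.

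We now return to C\*-algebras. Hay's theorem identifies the multipliers whose distance to $M(C:D)$ is zero. We compute that distance for every multiplier.

Call a C\*-algebra $C$ *paracompact* if there is a family $(h_i)_{i\in I}$ in $C_+$ with $\sum_i h_i=1$ strictly. Examples are all σ-unital C\*-algebras, their $c_0$-sums, and $K(H)$ for every $H$. In particular, every hereditary C\*-subalgebra of a separable C\*-algebra is paracompact.

**Theorem B.** *Let $C$ be a paracompact hereditary C\*-subalgebra of a C\*-algebra $B$, with open projection $p$. Let $A\subset B$ be a closed subalgebra or closed Jordan subalgebra, and put $D=A\cap C$. Regard $M(C)$ as a subalgebra of $pB^{**}p$. Then conditions (1)–(6) hold if and only if*
$$\operatorname{dist}\big(\eta,M(C:D)\big)=\operatorname{dist}(\eta,\widetilde A)\qquad\text{for all }\eta\in M(C). \tag{1.2}$$
*In that case (1.2) also holds at every matrix level, and for $\eta\in M(C)$*
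$$\operatorname{dist}\big(\eta,M(C:D)\big)
=\sup_{\mu\in A^\perp,\ \|\mu\|\le1}|\mu(\eta)|
=\sup_{a\in D,\ \|a\|\le1}\operatorname{dist}(\eta\circ a,D). \tag{1.3}$$

Thus a multiplier of $C$ that almost multiplies $D$ is close to a multiplier of $D$, with constant exactly one.

Paracompactness passes from $C_0$ to every C\*-algebra $C$ containing $C_0$ *nondegenerately*, meaning that $C_0C$ spans a dense subspace of $C$. Indeed, the same family $(h_i)$ works. The next theorem shows that no weaker hypothesis that passes to such extensions gives (1.2), even up to a constant.

**Theorem C.** *Let $C_0$ be a C\*-algebra that is not paracompact, and let $\varepsilon>0$. There are a C\*-algebra $C$ containing $C_0$ nondegenerately, a closed subalgebra $D$ with $C_0\subset D\subset C$, and $\eta\in M(C)$ such that*
$$\operatorname{dist}(\eta,\widetilde D)\le\varepsilon,\qquad \operatorname{dist}\big(\eta,M(C:D)\big)=1.$$

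With $A$ and $B$ the unitizations of $D$ and $C$, these examples satisfy all the conditions of Hay's theorem. Hence $C_0$ is paracompact if and only if the distance formula holds throughout its nondegenerate extensions.

A surjection of σ-unital C\*-algebras extends to a surjection of their multiplier algebras. This is the noncommutative Tietze theorem ([APT] in the separable case, [Pe, Theorem 10] in general). Blecher and Royce [BRo, Ro] developed extension theory for nonselfadjoint algebras when the ideal has a contractive approximate identity (cai). The following result makes no assumption on the closed ideal.

**Corollary D.** *Let $D$ be an operator algebra with a countable cai or, more generally, an operator algebra with a cai that generates a paracompact C\*-algebra. For every closed two-sided ideal $J$ of $D$, the canonical map $M(D)\to M(D/J)$ is a complete quotient map. In particular, it is surjective.*

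Near inclusions also pass to multiplier algebras, with no loss in the constant.

**Corollary E.** *Let $D_1,D_2$ be closed subalgebras of a paracompact C\*-algebra $C$, where $D_1$ contains a bai for $C$. Suppose that $\gamma<1$ and $\operatorname{dist}(x,D_2)\le\gamma\|x\|$ for all $x\in D_1$. Then $D_2$ contains a cai for $C$, and $\operatorname{dist}(\eta,M(D_2))\le\gamma\|\eta\|$ for all $\eta\in M(D_1)$.*

To my knowledge these results are new, apart from the special cases credited above. I make no priority claim for Corollary D when $J$ has a cai.

**Sources of the methods.** Lemma 2.1 is an approximate version of a lemma of Rudin [Ru]. Lemma 3.2 adapts the quasicentral approximate units of Arveson [Ar] and Akemann–Pedersen [AP]. Nearly positive elements of nonselfadjoint algebras were used by Blecher and Read [BRe]. Theorems 3.1 and C are modelled on the characterizations of paracompact spaces by Michael [Mi] and Tamano [Ta].

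We use the Cohen–Hewitt factorization theorem in this form: if a Banach algebra $C$ has a bai and $E$ is a Banach $C$-module, then the set of products $\{cx:c\in C,\ x\in E\}$ is a closed subspace.

## 2. Proof of Theorem A

**Lemma 2.1.** *Let $U,V$ be closed subspaces of a Banach space $E$. Let $T_t:E\to V$ be a net of linear maps with $\|T_t\|\le\kappa$, such that*
$$T_tv\to v\quad(v\in V),\qquad \operatorname{dist}(T_tu,U)\to0\quad(u\in U).$$
*Then $\operatorname{dist}(v,U\cap V)\le\kappa\operatorname{dist}(v,U)$ for $v\in V$. Moreover $U+V$ is closed and $\widetilde{U\cap V}=\widetilde U\cap\widetilde V$.*

*Proof.* Let $v\in V$ and $\delta>0$. For $u\in U$,
$$\|T_tu-v\|\le\kappa\|u-v\|+\|T_tv-v\|.$$
Choose $u$ almost nearest to $v$, and then $t$ large. This gives $v'=T_tu\in V$ with
$$\|v'-v\|\le\kappa\operatorname{dist}(v,U)+\delta,\qquad \operatorname{dist}(v',U)\le\delta.$$
Iterate from $v_0=v$, using the error $2^{-n}\delta$ to construct $v_n$. Then
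$$\sum_{n\ge1}\|v_n-v_{n-1}\|\le\kappa\operatorname{dist}(v,U)+(\kappa+1)\delta,$$
and $\lim v_n\in U\cap V$. This proves the inequality.

The natural map $j:V/(U\cap V)\to E/U$ is therefore bounded below. Its range is closed, so $U+V$ is closed. Also $j^{**}:\widetilde V/\widetilde{U\cap V}\to E^{**}/\widetilde U$ is injective, which is the last assertion. ∎

**(1) ⇒ (2).** Let $p\in\widetilde A$ be a support. By Goldstine's theorem there are nets $a_s\in A$ and $c_s\in C$, on a common directed set and bounded by $\|p\|$, both converging weak\* to $p$. For each finite $F\subset C$, the net
$$\big(a_s-c_s,\ (c_sx-x)_{x\in F},\ (xc_s-x)_{x\in F}\big)$$
is weakly null in a finite direct sum of copies of $B$. By Mazur's theorem, convex combinations give new nets $a_t\in A$ and $c_t\in C$, bounded by $\|p\|$, such that
$$\|a_t-c_t\|\to0\quad\text{and}\quad (c_t)\text{ is a bai for }C. \tag{2.1}$$

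Put $T_tb=c_tbc_t$. Then $T_tB\subset C$, $\|T_t\|\le\|p\|^2$, and $T_tc\to c$ for $c\in C$. For $a\in A$, (1.1) gives
$$\operatorname{dist}(T_ta,A)\le\|c_tac_t-a_taa_t\|\to0.$$
Lemma 2.1 gives the stated distance inequality and $\widetilde D=\widetilde A\cap\widetilde C$. In particular $p\in\widetilde D$.

**(2) ⇒ (3).** Apply the construction of (2.1) with $D$ in place of $A$. The net $(a_t)$ lies in $D$, is bounded by $\|p\|$, and is a bai for $C$.

**(3) ⇒ (1).** Take a weak\* cluster point of the bai.

**(3) ⇔ (4) and (5) ⇔ (6).** The set $M(C:D)$ is strictly closed and contains $D$ and $1$. If $u_t\in D$ tends strictly to $1$ and $\eta\in M(C:D)$, then $\eta\circ u_t\in D$ tends strictly to $\eta$. Also $\|\eta\circ u_t\|\le\|\eta\|\|u_t\|$. This proves both equivalences. Clearly (3) implies (6).

**(6) ⇒ (2) when the support $p$ is unique.** Let $C$ act on its dual by $(c\varphi)(x)=\varphi(xc)$ and $(\varphi c)(x)=\varphi(cx)$. By Cohen–Hewitt, the sets
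$$U=\{\varphi c:\varphi\in C^*,\ c\in C\},\qquad V=\{c\varphi:\varphi\in C^*,\ c\in C\}$$
are closed subspaces. If $(e_t)$ is a bai of $C$, the maps $T_t\varphi=e_t\varphi$ satisfy the hypotheses of Lemma 2.1. So $U+V$ is closed.

If $z\in C^{**}$ annihilates $U+V$, then $zc=cz=0$ for all $c\in C$. Then $p+z$ is a support, so $z=0$. Hence every $\varphi\in C^*$ has the form $c_1\varphi_1+\varphi_2c_2$. If $u_t\in D$ tends strictly to $1$, then
$$\varphi(u_t)=\varphi_1(u_tc_1)+\varphi_2(c_2u_t)\longrightarrow\varphi_1(c_1)+\varphi_2(c_2)=\varphi(p).$$
Thus $p\in\widetilde D$.

If $C$ is Arens regular, multiplication in $C^{**}$ is separately weak\* continuous. A support is then an identity of $C^{**}$, and so is unique.

**The last assertion.** Let $A$ be a subalgebra, and let $(u_t)\subset D$ be a bai for $C$. Since $DAD\subset A\cap C$, the algebra $D$ is hereditary in $A$. The sets $DC$ and $CD$ are dense in $C$, so restriction $M(C:D)\to M(D)$ is injective.

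Given $m\in M(D)$, put $L(c)=\lim_t(mu_t)c$ and $R(c)=\lim_t c(u_tm)$. These limits exist on $DC$ and $CD$ respectively, and hence on $C$ by boundedness. The identity $c_1L(c_2)=R(c_1)c_2$ holds for $c_1\in CD$ and $c_2\in DC$, and hence everywhere. So $(L,R)\in M(C:D)$ extends $m$.

**An example where (6) holds and (1) fails.** We use weighted semilattice algebras. Let $C_n=\ell^1(\mathbb N,\omega_n)$ with product $\delta_i\delta_j=\delta_{\min(i,j)}$, where $\omega_n(j)=1$ for odd $j$ and $\omega_n(j)=n$ for even $j$. The sequence $(\delta_j)$ is a bai for $C_n$, and its odd terms have norm one. Let $D_n$ be the closed span of the even terms; it is a subalgebra.

Let $C$ and $D$ be the $c_0$-sums of the $C_n$ and of the $D_n$, and let $B$ and $A$ be their unitizations. Then $C$ has a cai and $A\cap C=D$. Elements $(\delta_{2j},\dots,\delta_{2j},0,0,\dots)$ of $D$ approximate $1$ strictly: choose first the number of nonzero entries, and then $j$. So (6) holds.

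Let $x_n\in C$ have $\delta_1$ in position $n$ and zero elsewhere. For $d\in D$ we have $dx_n=\lambda x_n$, where $\lambda$ is the sum of the coefficients of the $n$th entry of $d$. Thus $|\lambda|\le\|d\|/n$, and $\|dx_n-x_n\|\le\frac12$ forces $\|d\|\ge n/2$. So (3) fails, and hence so does (1). ∎

## 3. A selection theorem

In this section $C$ is a C\*-algebra. We work in $C^{**}$, which contains $M(C)$. Bounded strictly convergent nets converge weak\*.

For a closed subspace $E\subset C$, put
$$|z|_E=\operatorname{dist}(z,\widetilde E)=\sup\{|\mu(z)|:\mu\in E^\perp,\ \|\mu\|\le1\}.$$
This seminorm is weak\* lower semicontinuous, and $|c|_E=\operatorname{dist}(c,E)$ for $c\in C$. Hence $C\cap\widetilde E=E$, and $(C+\widetilde E)/\widetilde E=C/E$ isometrically. In particular:

**(∗)** If $z\in C+\widetilde E$ and $|z|_E<s$, there is $c\in C$ with $z-c\in\widetilde E$ and $\|c\|<s$.

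**Theorem 3.1.** *Let $C$ be paracompact, and let $D\subset C$ be a closed Jordan subalgebra with $1\in\widetilde D$. Let $W\subset X\subset C$ be closed subspaces with*
$$DW+WD\subset W,\qquad D\circ X\subset X.$$
*Suppose that $y\in C^{**}$ satisfies $Dy+yD\subset C+\widetilde W$. Then for every $r>|y|_X$ there is $\eta\in M(C)$ with*
$$y-\eta\in\widetilde X,\qquad\|\eta\|\le r.$$

The case $W=0$ will give Theorem B, and the case $W=X$ will give Corollary D.

Fix these data for the rest of the section. By Theorem A, $D$ contains a cai $(u_t)$ for $C$. By separate weak\* continuity, $\widetilde D$ is a Jordan algebra, $\widetilde D\widetilde W+\widetilde W\widetilde D\subset\widetilde W$, and $\widetilde D\circ\widetilde X\subset\widetilde X$. Together with (1.1), this gives, for $a,b\in\widetilde D$ and $z\in C^{**}$,
$$a\widetilde Xa\subset\widetilde X,\qquad |aza|_X\le\|a\|^2|z|_X,\qquad |azb|_W\le\|a\|\,|z|_W\,\|b\|. \tag{3.1}$$

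### 3.1. The σ-unital case

The algebra $D$ need not contain any nonzero positive element. It nevertheless contains a partition of unity up to summable errors.

**Lemma 3.2.** *Suppose $C$ is σ-unital, and let $\varepsilon_n>0$ for $n\ge1$. There are $f_n\in C_+$ and $g_n\in D$ with*
$$\sum_n f_n^2=1\ \text{strictly},\qquad\|f_n-g_n\|\le\varepsilon_n,\qquad |[g_n,y]|_W\le\varepsilon_n.$$

*Proof.* Choose polynomials $P_n(s)=\sum_{j\ge1}\lambda_{nj}s^j$ with $|P_n(s)-\sqrt s|\le\varepsilon_n/2$ on $[0,1]$. Put $\kappa_n=\sum_j j2^{j-1}|\lambda_{nj}|$. For $a\in D$ and $b\in C$ of norm at most $2$, telescoping and (3.1) give
$$\|P_n(a)-P_n(b)\|\le\kappa_n\|a-b\|,\qquad |[P_n(a),y]|_W\le\kappa_n|[a,y]|_W. \tag{3.2}$$
Choose $\delta_0,\delta_1,\ldots>0$ with $\kappa_n(\delta_{n-1}+\delta_n)\le\varepsilon_n/2$ for all $n\ge1$.

Let $(v_k)$ be an increasing sequential approximate unit of positive contractions in $C$. For every $N$, the net
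$$\big(v_k-u_t,\ [u_t,y]+\widetilde W\big)_{k>N,\ t}$$
lies in $C\oplus C/W$. It is weakly null, because $v_k$ and $u_t$ tend weak\* to $1$ and $(C/W)^*=W^\perp$.

Apply Mazur's theorem repeatedly. We obtain integers $N_0<N_1<\cdots$, elements $e_n\in\operatorname{conv}\{v_k:N_{n-1}<k\le N_n\}$, and contractions $d_n\in D$ with
$$\|e_n-d_n\|\le\delta_n,\qquad |[d_n,y]|_W\le\delta_n.$$
The sequence $(e_n)$ is an increasing approximate unit. Put $e_0=d_0=0$ and
$$f_n=(e_n-e_{n-1})^{1/2},\qquad g_n=P_n(d_n-d_{n-1})\in D.$$
The required estimates follow from (3.2). ∎

*Proof of Theorem 3.1 for σ-unital $C$.* Fix $s$ with $|y|_X<s<r$, and let $0<\varepsilon\le1$. Apply Lemma 3.2 with $\varepsilon_n=2^{-n}\varepsilon$. Note that $\|f_n\|\le1$ and $\|g_n\|\le2$.

Choose contractions $a_n\in D$ with $\|a_ng_n-g_n\|\le\varepsilon_n$ and $\|g_na_n-g_n\|\le\varepsilon_n$. We have $a_nya_n\in C+\widetilde W$ and $|a_nya_n|_X<s$. By (∗) there are $c_n\in C$ with
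$$\|c_n\|<s,\qquad a_nya_n-c_n\in\widetilde X. \tag{3.3}$$

For a finite set $F$ of indices and $c\in C$, factoring as a row times a diagonal matrix times a column gives
$$\Big\|\sum_{n\in F}f_nc_nf_n\Big\|\le s,\qquad
\Big\|\sum_{n\in F}f_nc_nf_nc\Big\|\le s\,\Big\|\sum_{n\in F}c^*f_n^2c\Big\|^{1/2}.$$
There is a similar bound with $c$ on the left. So $\sum f_nc_nf_n$ converges strictly. Since $\|g_nc_ng_n-f_nc_nf_n\|\le3s\varepsilon_n$, the series
$$\eta_0=\sum_n g_nc_ng_n$$
also converges strictly, with bounded partial sums, and $\|\eta_0\|\le s(1+3\varepsilon)$.

We now correct $\eta_0$ by a small element of $C$. Put
$$z_n=g_n^2\circ y-g_na_nya_ng_n\in C+\widetilde W.$$
The identity $g^2\circ y-gyg=\frac12\big(g[g,y]-[g,y]g\big)$ and the choice of $a_n$ give $|z_n|_W\le(2+4\|y\|)\varepsilon_n$. By (∗) there are $b_n\in C$ with
$$z_n-b_n\in\widetilde W,\qquad\|b_n\|\le(3+4\|y\|)\varepsilon_n.$$

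The series $w=\sum_n(f_n^2-g_n^2)$ converges in norm in $C$, and $\|w\|\le3\varepsilon$. Moreover
$$w+\sum_{n\le N}g_n^2\longrightarrow1\quad\text{weak*}.$$
Hence $w\in C\cap\widetilde D=D$. By (∗) there is $b_0\in C$ with $w\circ y-b_0\in\widetilde W$ and $\|b_0\|\le(1+3\|y\|)\varepsilon$.

By (3.1) and (3.3), for every $N$,
$$\Big(w+\sum_{n=1}^Ng_n^2\Big)\circ y-\sum_{n=1}^Ng_nc_ng_n-\sum_{n=0}^Nb_n\in\widetilde X.$$
Put $\eta=\eta_0+\sum_{n\ge0}b_n\in M(C)$. Taking the weak\* limit gives $y-\eta\in\widetilde X$. Finally,
$$\|\eta\|\le s+(3s+4+7\|y\|)\varepsilon,$$
which is at most $r$ for small $\varepsilon$. ∎

### 3.2. The general case

**Lemma 3.3.** *There are mutually orthogonal projections $q_\alpha\in M(C)\cap\widetilde D$ with $\sum_\alpha q_\alpha=1$ strictly, such that each $q_\alpha Cq_\alpha$ is σ-unital and $[q_\alpha,y]\in\widetilde W$.*

*Proof.* Let $\sum_{i\in I}h_i=1$ strictly, with $h_i\in C_+$. A summable family in a Banach space has only countably many nonzero terms, and all its subfamilies are summable. Therefore
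$$I(c)=\{i:h_ic\ne0\text{ or }ch_i\ne0\}$$
is countable for each $c\in C$, and $h_S=\sum_{i\in S}h_i$ exists in $M(C)$ for each $S\subset I$. If $S\supset I(c)$, then $h_Sc=ch_S=c$.

Call $S\subset I$ *good* if

- (i) $h_ih_j=0$ whenever $i\in S$ and $j\notin S$;
- (ii) $h_S\in\widetilde D$;
- (iii) $[h_S,y]\in\widetilde W$.

Condition (i) implies $h_Sh_T=h_Th_S=h_{S\cap T}$ for every $T\subset I$. In particular $h_S$ is a projection. Good sets are closed under complements. They are closed under finite intersections, by this formula and the Leibniz rule. They are closed under directed unions, by taking weak\* limits. Hence they are closed under all unions and intersections.

We claim that each $i_0\in I$ lies in a countable good set. For each finite $F\subset I$ and $k\ge1$, choose a contraction $u_{F,k}\in D$ with $\|u_{F,k}h_F-h_F\|<1/k$. Choose also $c_{F,k},c'_{F,k}\in C$ with
$$u_{F,k}\,y-c_{F,k}\in\widetilde W,\qquad y\,u_{F,k}-c'_{F,k}\in\widetilde W.$$
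By enlarging $\{i_0\}$ countably many times, we obtain a countable set $S\ni i_0$ with two properties. It contains $I(h_i)$ for every $i\in S$. It also contains $I(u_{F,k})$, $I(c_{F,k})$ and $I(c'_{F,k})$ for every finite $F\subset S$ and every $k$.

Then (i) holds. Put $q=h_S$, take finite sets $F_k\uparrow S$, and write $u_k=u_{F_k,k}$. In the universal representation,
$$u_k=u_kq=u_kh_{F_k}+u_k(q-h_{F_k})\longrightarrow q\quad\text{strongly}.$$
The sequence is bounded, so it also converges weak\*, which proves (ii). Next,
$$u_ky(1-q)=(u_ky-c_{F_k,k})(1-q)\in\widetilde W.$$
In the limit, $qy(1-q)\in\widetilde W$. Similarly $(1-q)yq\in\widetilde W$. This proves (iii) and the claim.

The smallest good set containing a given index is therefore countable. Since good sets are closed under complements, these smallest sets form a partition $(S_\alpha)$ of $I$. Put $q_\alpha=h_{S_\alpha}$. These projections are orthogonal and sum strictly to $1$. The elements $h_F$, for finite $F\subset S_\alpha$, form a countable approximate unit of $q_\alpha Cq_\alpha$. ∎

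*Proof of Theorem 3.1.* For $E\in\{C,D,W,X\}$ put $E_\alpha=q_\alpha Eq_\alpha$. Then $E_\alpha\subset C\cap\widetilde E=E$. So $E_\alpha=E\cap C_\alpha$ is closed, and its weak\* closure is $q_\alpha\widetilde Eq_\alpha$.

These spaces and $y_\alpha=q_\alpha yq_\alpha$ satisfy the hypotheses of the theorem in $C_\alpha^{**}=q_\alpha C^{**}q_\alpha$, and $|y_\alpha|_{X_\alpha}\le|y|_X$. The σ-unital case gives $\eta_\alpha\in M(C_\alpha)$ with $\|\eta_\alpha\|\le r$ and $y_\alpha-\eta_\alpha\in\widetilde X$.

Since $C_\alpha C$ is dense in $q_\alpha C$ and $CC_\alpha$ is dense in $Cq_\alpha$, each $\eta_\alpha$ belongs to $M(C)$. The orthogonal sum $\eta=\sum_\alpha\eta_\alpha$ has norm at most $r$. It belongs to $M(C)$ because $\sum_\alpha q_\alpha=1$ strictly. Finally,
$$q_\alpha y-\eta_\alpha=q_\alpha[q_\alpha,y]+(y_\alpha-\eta_\alpha)\in\widetilde X.$$
Summing in the weak\* topology gives $y-\eta\in\widetilde X$. ∎

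**Remark.** Lemma 3.3, with $D=C$, $W=0$ and $y=0$, shows that $C_0(\Omega)$ is paracompact exactly when $\Omega$ is a disjoint union of σ-compact clopen sets. This is the classical criterion for a locally compact Hausdorff space to be paracompact. For example, Theorem C applies to $C_0([0,\omega_1))$.

## 4. The distance formula and its consequences

*Proof of Theorem B.* The projection $p$ is the identity of $M(C)$, so it lies in $M(C:D)$. Hence (1.2) implies $p\in\widetilde A$.

Conversely, suppose $p\in\widetilde A$. By Theorem A, $D$ contains a cai $(u_t)$ for $C$, and $\widetilde D=\widetilde A\cap pB^{**}p$. By (1.1), $p\widetilde Ap\subset\widetilde D$. Compressing by $p$ therefore gives
$$\operatorname{dist}(\eta,\widetilde A)=\operatorname{dist}(\eta,\widetilde D)\qquad(\eta\in M(C)).$$
We also have
$$M(C:D)=M(C)\cap\widetilde D. \tag{4.1}$$
Indeed, $\xi\in M(C:D)$ is the weak\* limit of $\xi\circ u_t\in D$. The reverse inclusion follows from $C\cap\widetilde D=D$. This proves the inequality "$\ge$" in (1.2).

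Let $r>\operatorname{dist}(\eta,\widetilde D)$. Apply Theorem 3.1 with $W=0$, $X=D$ and $y=\eta$. We get $\eta'\in M(C)$ with $\|\eta'\|\le r$ and $\eta-\eta'\in\widetilde D$. By (4.1), $\eta-\eta'\in M(C:D)$. This proves "$\le$".

For matrices, use the same argument in the paracompact algebra $M_n(C)$. There Theorem 3.1 is applied to the Jordan subalgebra $\{\operatorname{diag}(a,\dots,a):a\in D\}$, with $W=0$ and $X=M_n(D)$.

The first equality in (1.3) follows from (1.2), since $B^{**}/\widetilde A=(A^\perp)^*$. For the second, every contraction $a\in D$ satisfies
$$\operatorname{dist}(\eta\circ a,D)=|\eta\circ a|_D\le|\eta|_D.$$
In the other direction, $|\eta|_D\le\liminf_t|\eta\circ u_t|_D$ by lower semicontinuity. ∎

*Proof of Corollary D.* Let $C$ be the C\*-algebra generated by $D$. We use these standard facts from [BL, Chapter 2]:

- a cai of $D$ is a cai of $C$;
- $D/J$ is an operator algebra with a cai, and its bidual is $\widetilde D/\widetilde J$ completely isometrically;
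- the multiplier algebra of an operator algebra with a cai is its idealizer in its bidual.

In particular $1\in\widetilde D$ and $M(D)=M(C)\cap\widetilde D$. If $D$ has a countable cai, then $C$ is σ-unital and so is paracompact.

Let $m\in M(D/J)$ with $\|m\|<r$. Choose $y\in\widetilde D$ representing $m$. Then $|y|_J<r$ and $Dy+yD\subset D+\widetilde J$. Theorem 3.1 with $W=X=J$ gives $\eta\in M(C)$ with $\|\eta\|\le r$ and $y-\eta\in\widetilde J$. Hence $\eta\in M(C)\cap\widetilde D=M(D)$, and $\eta$ lifts $m$.

The same argument applies to $M_n(J)\subset M_n(D)\subset M_n(C)$. The canonical map is completely contractive, so it is a complete quotient map. ∎

*Proof of Corollary E.* By Goldstine's theorem and lower semicontinuity, $|x|_{D_2}\le\gamma\|x\|$ for all $x\in\widetilde{D_1}$. Since $1\in\widetilde{D_1}$, there is $a\in\widetilde{D_2}$ with $\|1-a\|<1$. Thus
$$1=\lim_n\big(1-(1-a)^n\big)\in\widetilde{D_2}.$$
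Now apply Theorems A and B with $B=C$ and $A=D_2$, using $M(D_1)\subset\widetilde{D_1}$. ∎

## 5. Proof of Theorem C

Let $C_0$ act on $H$ in its universal representation, so that $C_0''=C_0^{**}$. Let $\Lambda$ be the closed unit ball of $B(H)$. Let $\mathcal E\subset\ell^\infty(\Lambda,B(H))$ be the closed span of the functions
$$T\mapsto aTb\qquad(a,b\in C_0).$$
Each element of $\mathcal E$ is the restriction of a weak\* continuous linear map on $B(H)$. Operators on $H$ act on $\ell^\infty(\Lambda,B(H))$ by pointwise multiplication.

**Lemma 5.1.** *Suppose $\Phi\in\ell^\infty(\Lambda,B(H))$ satisfies $c\Phi,\Phi c\in\mathcal E$ for all $c\in C_0$, and $\Phi(1)$ is invertible. Then $C_0$ is paracompact.*

*Proof.* By Cohen–Hewitt, each $\zeta\in H$ has the form $c\zeta'$ with $c\in C_0$, and then $\Phi(T)\zeta=(\Phi c)(T)\zeta'$. So $\Phi$ extends to a bounded linear map on $B(H)$, and each functional $T\mapsto\langle\Phi(T)\zeta,\gamma\rangle$ is weak\* continuous. Consider the von Neumann algebra
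$$\mathcal N=\{x\in C_0'':x\text{ and }x^*\text{ commute with every }\Phi(T)\}.$$

*Step 1: $\mathcal N\subset M(C_0)$.* Write $\theta_{\alpha,\omega}=\langle\,\cdot\,,\omega\rangle\alpha$. For $\omega,\zeta\in H$ define $s_{\omega,\zeta}\in B(H)$ by
$$s_{\omega,\zeta}\,\alpha=\Phi(\theta_{\alpha,\omega})\zeta.$$
We have $a\theta_{\alpha,\omega}b\zeta'=\langle b\zeta',\omega\rangle a\alpha$. Writing $\zeta=c\zeta'$ and using $\Phi c\in\mathcal E$, we conclude that $s_{\omega,\zeta}\in C_0$.

These elements generate $C_0$ as a closed right ideal. Otherwise some state would vanish on that right ideal. Since the representation is universal, a unit vector $\gamma$ would then be orthogonal to the ranges of all the $s_{\omega,\zeta}$. Thus $\langle\Phi(T)\zeta,\gamma\rangle=0$ for all $\zeta$ and all rank-one $T$, and hence for all $T$ by weak\* continuity. Taking $T=1$ contradicts invertibility.

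For $x\in\mathcal N$ we have $xs_{\omega,\zeta}=s_{\omega,x\zeta}\in C_0$. Hence $xC_0\subset C_0$. The same holds for $x^*$, so $x\in M(C_0)$.

*Step 2.* Write $[k]$ for the range projection of a positive operator $k$. We show that for every $k_0\in(C_0)_+$ there is $k\in(C_0)_+$ with $[k_0]\le[k]\in\mathcal N$.

Each $\Psi\in\mathcal E$ lies in the closed span of countably many functions $T\mapsto a_jTb_j$. So $\Psi=[l]\Psi[l]$, where $l=\sum_j\lambda_j(a_ja_j^*+b_j^*b_j)\in C_0$ for sufficiently small $\lambda_j>0$.

We can therefore choose $k_0\le k_1\le\cdots$ in $C_0$ such that multiplication by $[k_{n+1}]$ on either side fixes both $k_n\Phi$ and $\Phi k_n$. Let $k$ be a norm convergent combination of all the $k_n$ with strictly positive coefficients. Then $e=[k]=\sup_n[k_n]$ satisfies
$$k_n\Phi(T)(1-e)=0=(1-e)\Phi(T)k_n$$
for all $n$ and $T$. Hence $e\Phi(T)(1-e)=0=(1-e)\Phi(T)e$, so $e\in\mathcal N$.

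*Step 3.* Take a maximal orthogonal family of nonzero projections in $\mathcal N$ of the form $[k_\alpha]$, with $k_\alpha$ a positive contraction in $C_0$. Put $q=1-\sum_\alpha[k_\alpha]\in\mathcal N$.

Suppose $q\ne0$. By Step 2 there is $k\in(C_0)_+$ with $e=[k]\in\mathcal N$ and $eq\ne0$. By Step 1, $qkq\in C_0$. The operators $qkq$ and $qeq$ have the same kernel, so $[qkq]=[qeq]$ is a nonzero projection in $\mathcal N$ below $q$. This contradicts maximality. So $q=0$.

Put $h_{\alpha,1}=k_\alpha$ and $h_{\alpha,n}=k_\alpha^{1/n}-k_\alpha^{1/(n-1)}$ for $n\ge2$. These elements lie in $(C_0)_+$, and their finite sums $h_F$ increase to $1$ in $C_0^{**}$. For $c\in C_0$, Dini's theorem on the quasi-state space gives $\|c^*(1-h_F)c\|\to0$. Thus $\sum h_{\alpha,n}=1$ strictly. ∎

*Proof of Theorem C.* Embed $C_0$ in the von Neumann algebra
$$\mathcal M=B(H)\oplus\ell^\infty(\Lambda,B(H))$$
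by $c\mapsto(c,c)$, the second entry being a constant function. Let $C_1$ be the closed span of $C_0\mathcal MC_0$. This C\*-algebra contains $C_0$ nondegenerately. It acts nondegenerately on $H\oplus\ell^2(\Lambda,H)$, so $M(C_1)$ is its idealizer in $\mathcal M$. In particular the central projection $z=(1,0)$ lies in $M(C_1)$.

The space
$$X=\{(\Psi(1),\varepsilon\Psi):\Psi\in\mathcal E\}$$
is a closed $C_0$-bimodule contained in $C_1$. Define
$$C=M_2(C_1),\qquad D=\begin{pmatrix}C_0&X\\0&C_0\end{pmatrix},\qquad\eta=\begin{pmatrix}0&z\\0&0\end{pmatrix}\in M(C).$$
Then $D$ is a closed subalgebra of $C$. It contains the diagonal copy $\{\operatorname{diag}(c,c)\}$ of $C_0$, which is nondegenerate in $C$.

Let $(e_t)$ be an approximate unit of positive contractions in $C_0$. The element $e_tze_t=(e_t^2,0)$ is within $\varepsilon$ of the element of $X$ given by $\Psi(T)=e_tTe_t$. Since $e_t\eta e_t\to\eta$ weak\* in $C^{**}$, lower semicontinuity gives $\operatorname{dist}(\eta,\widetilde D)\le\varepsilon$.

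Suppose $\xi\in M(C:D)$ and $\|\xi-\eta\|<1$. Write its upper right entry as $\xi_{12}=(v,\varepsilon\Phi)\in\mathcal M$. Then $\|v-1\|<1$. For $c\in C_0$, both $c\xi_{12}$ and $\xi_{12}c$ lie in $X$. Hence $c\Phi,\Phi c\in\mathcal E$ and $c\Phi(1)=cv$. So $\Phi(1)=v$ is invertible.

By Lemma 5.1, $C_0$ is paracompact, contrary to hypothesis. Since $\|\eta\|=1$, it follows that $\operatorname{dist}(\eta,M(C:D))=1$. ∎

## References

- [AP] C. A. Akemann and G. K. Pedersen, *Ideal perturbations of elements in C\*-algebras*, Math. Scand. 41 (1977).
- [APT] C. A. Akemann, G. K. Pedersen and J. Tomiyama, *Multipliers of C\*-algebras*, J. Funct. Anal. 13 (1973).
- [Ar] W. Arveson, *Notes on extensions of C\*-algebras*, Duke Math. J. 44 (1977).
- [BHN] D. P. Blecher, D. M. Hay and M. Neal, *Hereditary subalgebras of operator algebras*, J. Operator Theory 59 (2008); arXiv:math/0512417.
- [BL] D. P. Blecher and C. Le Merdy, *Operator Algebras and Their Modules*, Oxford University Press, 2004.
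- [BN] D. P. Blecher and M. Neal, *Noncommutative topology and Jordan operator algebras*, arXiv:1709.06710.
- [BO] D. P. Blecher and N. Ozawa, *Real positivity and approximate identities in Banach algebras*, arXiv:1405.5551.
- [BP] D. P. Blecher and N. C. Phillips, *$L^p$ operator algebras with approximate identities I*, arXiv:1802.04424.
- [BRe] D. P. Blecher and C. J. Read, *Order theory and interpolation in operator algebras*, arXiv:1407.1356.
- [BRo] D. P. Blecher and M. K. Royce, *Extensions of operator algebras I*, arXiv:0704.3092.
- [Da] M. Daws, *Arens regularity of the algebra of operators on a Banach space*, Bull. London Math. Soc. 36 (2004).
- [H1] D. M. Hay, *Closed projections and peak interpolation for operator algebras*, Integral Equations Operator Theory 57 (2007).
- [H2] D. M. Hay, *Multipliers and hereditary subalgebras of operator algebras*, Studia Math. 205 (2011), 31–40; arXiv:1010.1788.
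- [Mi] E. Michael, *Continuous selections I*, Ann. of Math. 63 (1956).
- [Pe] G. K. Pedersen, *SAW\*-algebras and corona C\*-algebras, contributions to non-commutative topology*, J. Operator Theory 15 (1986).
- [Ro] M. Royce, *Extensions of approximately unital operator algebras*, Ph.D. thesis, University of Houston, 2013.
- [Ru] W. Rudin, *Spaces of type $H^\infty+C$*, Ann. Inst. Fourier 25 (1975).
- [Ta] H. Tamano, *On paracompactness*, Pacific J. Math. 10 (1960).
- [We] J. Wells, *Multipliers of ideals in function algebras*, Duke Math. J. 31 (1964).
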